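\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\cover}{\mathrel{:\!\supset}}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\fp}{\mathbb F_{\geqslant0}}
\newcommand{\fpp}{\mathbb F_{>0}}
\newcommand{\AJ}{A\mathrm J}
\newcommand{\AM}{A\mathrm M}
\newcommand{\BJ}{B\mathrm J}
\newcommand{\BM}{B\mathrm M}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Difference Equations, Binomial Coefficients, and Jack Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

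\begin{document}
\maketitle

\begin{abstract}
Chen and Sahi showed that the binomial coefficients of the interpolation Jack
and Macdonald polynomials, of types $A$ and $BC$, increase along the containment
order. They deduced that containment is dual to Jack positivity. Their proof
rests on Okounkov's tableau formulas.

We prove the monotonicity theorem, in all four families and with its strict
inequalities, directly from the definition of the interpolation polynomials.
A difference equation writes each increment of a binomial coefficient as a
non-negative combination of earlier increments, and one induction finishes the
proof. No tableaux, hook lengths, or properties of Jack and Macdonald polynomials
are used. Positivity and extra vanishing come out of the same induction.

\medskip\noindent
\emph{Keywords:} interpolation polynomials, binomial coefficients, Jack
positivity, difference equations
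\end{abstract}

\tableofcontents

\section{Introduction}

Interpolation polynomials are inhomogeneous relatives of Jack and Macdonald
polynomials, defined by prescribing zeros at points indexed by partitions. They
are due to Knop and Sahi in type $A$ \cite{Knop97,KS96,Sahi96} and to Okounkov in
type $BC$ \cite{Oko98-BC}. Their values at these points generalize the binomial
coefficients. Chen and Sahi \cite{CS} proved that the values are monotone, and
derived an inequality for Jack polynomials. This paper gives an elementary proof
of both results. We state the inequality first.

\subsection{Symmetric Function Inequalities and Duality}

Let $\Pn$ be the set of partitions with at most $n$ parts, and write
$\lambda\supseteq\mu$ if $\lambda_i\ge\mu_i$ for all $i$. Let $P_\lambda(x;\tau)$
be the Jack polynomial in $n$ variables, with $\tau$ the reciprocal of the
parameter in \cite[VI.10]{Mac}. Put $\one=(1,\dots,1)$ and
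$\Omega_\lambda(x;\tau)=P_\lambda(x;\tau)/P_\lambda(\one;\tau)$. Let
$\fp\subset\mathbb Q(\tau)$ be the cone of quotients of polynomials with
non-negative integer coefficients.

\begin{thmx}[{Duality, \cite[Theorem A]{CS}}]\label{thm:A}
For $\lambda,\mu\in\Pn$ and any fixed $\tau_0\in[0,\infty]$, the following are
equivalent:
\begin{enumerate}
\item $\lambda\supseteq\mu$.
\item $\Omega_\lambda(\one+x;\tau)-\Omega_\mu(\one+x;\tau)$ is an
$\fp$-combination of the $\Omega_\nu(x;\tau)$.
\item $\Omega_\lambda(\one+x;\tau_0)-\Omega_\mu(\one+x;\tau_0)$ is an
$\mathbb R_{\ge0}$-combination of the $\Omega_\nu(x;\tau_0)$.
\end{enumerate}
\end{thmx}

\subsection{Interpolation Polynomials and Binomial Coefficients}

There are four families of interpolation polynomials $h_\nu$: the Jack and
Macdonald families $\AJ,\AM$ of type $A$, and $\BJ,\BM$ of type $BC$. Each comes
with points $\ol\lambda$ and cones $\fp=\fpp\cup\{0\}$, which we recall in
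Section~\ref{sec:pre}. The \textbf{binomial coefficients} are the values
$b_{\lambda\nu}=h_\nu(\ol\lambda)$. The result behind Theorem~\ref{thm:A} is the
following.

\begin{thmx}[{Monotonicity and Positivity, \cite[Theorems B and C]{CS}}]\label{thm:B}
In each of the four families, the following hold for $\lambda,\mu,\nu\in\Pn$.
\begin{enumerate}
\item If $\lambda\supseteq\mu$, then $b_{\lambda\nu}-b_{\mu\nu}\in\fp$. The
difference is in $\fpp$ when, moreover, $\lambda\ne\mu$ and
$\lambda\supseteq\nu\ne\zero$.
\item If $\lambda\supseteq\nu$, then $b_{\lambda\nu}\in\fpp$. Otherwise
$b_{\lambda\nu}=0$.
\end{enumerate}
\end{thmx}

\subsection{Ideas in the Proofs}

For the family $\AJ$ one has $\ol\lambda_i=\lambda_i+(n-i)\tau$, and the
definition of $h_\nu$ quickly gives
\[
\sum_i A_i(\lambda)\,(b_{\lambda\nu}-b_{\lambda-\ep_i,\nu})=|\nu|\,b_{\lambda\nu},
\qquad
A_i(\lambda)=\ol\lambda_i\prod_{j\ne i}
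\Bigl(1+\frac{\tau}{\ol\lambda_j-\ol\lambda_i}\Bigr).
\]
Think of $A_i(\lambda)$ as the rate at which row $i$ loses a box. This rate
visibly \emph{decreases when any other row is lengthened}. So when we subtract
the equations for two adjacent partitions, the increment of $b_{\lambda\nu}$
becomes a non-negative combination of earlier increments. This is
\eqref{eq:recA} below. It is all that Theorem~\ref{thm:A} needs, and it covers
$\AM$ at no extra cost.

In type $BC$ several rows lose a box at once, and there is one more step: a
partial fraction expansion in the coordinate of the lengthened row.

The proof in \cite{CS}, sketched for $\AJ$ in \cite{CS25}, compares Okounkov's
tableau formulas \cite{Oko98-BC,Oko98-Mac} term by term, one family at a time.
That comparison is short, but the tableau formulas are substantial theorems, and
it also uses the normalizing constants, extra vanishing, and the positivity in
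part (2). The simplification here is that none of these inputs is needed. Our
proof of Theorem~\ref{thm:B} quotes no result. To deduce Theorem~\ref{thm:A} we
use the Okounkov--Olshanski binomial formula, as \cite{CS} does.

\subsection{Organization of the Paper}

Section~\ref{sec:pre} sets up a notation common to the four families.
Section~\ref{sec:rec} proves the recursion for increments. Sections~\ref{sec:B}
and~\ref{sec:A} deduce Theorems~\ref{thm:B} and~\ref{thm:A}. A reader interested
only in Theorem~\ref{thm:A} can skip Section~\ref{sec:BC}.

\subsection{Related Results}

The two difference equations that we use are known, and we reprove them by the
standard argument. Lemma~\ref{lem:KS} is the first of the Knop--Sahi equations
\cite{Knop97,KS96,Sahi96}; compare \cite[(5.2)]{Oko97}. Lemma~\ref{lem:Rains} is
a linear combination of two coefficients of Rains's equation
\cite[Section 3]{Rains}. Extra vanishing is due to
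\cite{Knop97,KS96,Oko98-BC}, and deriving it inductively from such equations is
also known \cite[Theorem 3.2]{Rains}. Positivity in type $A$ is due to Sahi
\cite{Sahi-Jack,Sahi-Mac}.

Our comparison of rates is an algebraic form of the basic coupling for
attractive particle systems \cite{Liggett}. For $\tau=1$, Li
\cite[Lemma 4.4]{Li} compares the same removal rates in order to couple
conditioned Plancherel measures, and Bufetov and Gorin \cite{BG} study
monotonicity of box removal for the dominance order. What appears to be new is
the pair of recursions \eqref{eq:recA} and \eqref{eq:recBC}, and their use for
binomial coefficients.

\section{Preliminaries}\label{sec:pre}

\subsection{Partitions}

We regard $\Pn$ as the set of $\kappa\in\mathbb Z^n$ with
\begin{equation}\label{eq:part}
\kappa_1\ge\kappa_2\ge\dots\ge\kappa_n\ge0 ,
\end{equation}
and put $|\kappa|=\sum_i\kappa_i$. Let $\ep_i$ be the unit vectors and
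$\ep_I=\sum_{i\in I}\ep_i$. The notation $\lambda\cover\mu$ means that $\lambda$
and $\mu$ are both partitions and $\lambda=\mu+\ep_k$ for some $k$.

\subsection{Notation}

We write the variables of the Macdonald families as $q^{x_1},\dots,q^{x_n}$, and
their parameters formally as $t=q^\tau$ and $a=q^\alpha$. The four families are
then described by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
&\AJ&\AM&\BJ&\BM\\\hline
\mathbb F&\mathbb Q(\tau)&\mathbb Q(q,t)&\mathbb Q(\tau,\alpha)&\mathbb Q(q,t,a)\\\hline
\ol\kappa_i&\multicolumn{2}{c|}{\kappa_i+(n-i)\tau}
&\multicolumn{2}{c|}{\kappa_i+(n-i)\tau+\alpha}\\\hline
\phi(u)&u&q^u&u^2&q^u+q^{-u}\\\hline
[u]&u&q^{-u}-1&u&q^{-u}-1\\\hline
\end{array}
\]
In the Jack families, every power of $q$ or $t$ below is to be read as $1$.

For $f\in\mathbb F$, let $f^+$ be the result of the substitution
$\alpha\mapsto\alpha+\frac12$. Thus $f^+=f$ in type $A$. For $\BM$ the
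substitution is $a\mapsto aq^{1/2}$, and we adjoin $q^{1/2}$ during the proof.

In the Jack families, $\fp$ consists of the quotients of polynomials with
non-negative integer coefficients. In the Macdonald families, it consists of the
functions that are non-negative when all parameters lie in $(0,1)$. In both,
$\fpp=\fp\setminus\{0\}$. We write $f>0$ to mean $f\in\fpp$ in the Jack families,
and to mean that $f$ is defined and strictly positive for all parameters in
$(0,1)$ in the Macdonald families. We write $f\ge0$ if $f>0$ or $f=0$. The
property $f>0$ is preserved by sums, products, quotients and $f\mapsto f^+$.

Call a nonzero $\mathbb Z_{\ge0}$-combination $u$ of $1,\tau,\alpha$ positive,
and call $-u$ negative. Then $[u]>0$ and $-[-u]>0$; that is, \emph{$[u]$ has the
sign of $u$}. We have
\begin{equation}\label{eq:diff}
[u]-[u']=q^{-u'}[u-u'],\qquad\text{and in type $BC$}\quad
\phi(u)-\phi(u')=q^{u}[u+u'][u-u'].
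\end{equation}
Define
\[
E(\kappa)=\sum_i\bigl([\ol\kappa_i]-[\ol\zero_i]\bigr),\qquad
v(u)=\frac{[u+\tau]}{[u]}=\frac1t+\frac{[\tau]}{[u]},\qquad
w(u)=\frac{[u+\alpha]}{[2u]} .
\]
In the Jack families $E(\kappa)=|\kappa|$. In all families,
$E(\lambda)\ne E(\nu)$ if $|\lambda|\ne|\nu|$, and $E(\lambda)-E(\nu)>0$ if
$\lambda\supsetneq\nu$.

\begin{lemma}[Signs]\label{lem:sign}
Let $\kappa\in\Pn$, $x=\ol\kappa$ and $i\ne j$.
\begin{enumerate}
\item $v(x_j-x_i)\ge0$, with equality exactly when $j=i+1$ and
$\kappa_i=\kappa_{i+1}$.
\item $[x_i]\ge0$ in type $A$ and $w(-x_i)\ge0$ in type $BC$, with equality
exactly when $i=n$ and $\kappa_n=0$.
\item In type $BC$, $w(x_i)>0$ and $v(\pm(x_i+x_j))>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i<j$ we have $x_i-x_j-\tau=(\kappa_i-\kappa_j)+(j-i-1)\tau$. Also $x_i$ in
type $A$, and $x_i-\alpha$ in type $BC$, equals $\kappa_i+(n-i)\tau$. Both
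expressions are positive except in the listed cases, where they vanish. In type
$BC$, $x_i+x_j-\tau$ is positive. So each numerator either vanishes as stated or
has the sign of its denominator.
\end{proof}

\subsection{Interpolation Polynomials}

Let $\Lambda^d$ be the space of symmetric polynomials of degree at most $d$ in
$y_i=\phi(x_i)$, viewed as functions of $x$. The Weyl group $\mathcal W$ permutes
the $x_i$, and in type $BC$ also changes their signs. The Weyl denominator is
$\prod_{i<j}(y_i-y_j)$, multiplied by $\prod_ix_i$ for $\BJ$ and by
$\prod_i(q^{x_i}-q^{-x_i})$ for $\BM$. It divides every anti-invariant polynomial
(Laurent polynomial, for $\BM$). Hence \emph{a $\mathcal W$-invariant function
whose denominator divides the Weyl denominator is a polynomial in $y$}.

The next statement and its proof are standard \cite{KS96,Sahi96}.

\begin{proposition}\label{prop:int}
An element of $\Lambda^d$ is determined by its values at the points $\ol\kappa$
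with $\kappa\in\Pn$, $|\kappa|\le d$, and these values are arbitrary.
\end{proposition}

\begin{proof}
The number of points is $\dim\Lambda^d$, so uniqueness suffices. We prove it for
the points $y=(\omega_{i,\kappa_i})_i$, where $(\omega_{i,m})$ is any array of
distinct scalars. Use induction on $n+d$, the cases $n=0$ and $d<0$ being
trivial. If $f$ vanishes at all the points, then $f|_{y_n=\omega_{n,0}}=0$ by
the case of $n-1$ variables. So $f=g\prod_i(y_i-\omega_{n,0})$ with
$g\in\Lambda^{d-n}$. Now $g$ vanishes at the points with $\kappa_n\ge1$, and
$g=0$ by induction, applied to the array $(\omega_{i,m+1})$.
\end{proof}

The \textbf{interpolation polynomial} $h_\nu$ is the element of $\Lambda^{|\nu|}$
with
\begin{equation}\label{eq:def}
h_\nu(\ol\kappa)=\delta_{\kappa\nu}\qquad(\kappa\in\Pn,\ |\kappa|\le|\nu|).
\end{equation}

\section{Recursion Formulas}\label{sec:rec}

Fix $\nu\in\Pn$. For $\kappa,\kappa'\in\mathbb Z^n$ put
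$b(\kappa)=h_\nu(\ol\kappa)$ and $\Delta(\kappa,\kappa')=b(\kappa)-b(\kappa')$.
This section proves the following.

\begin{proposition}[Recursion for Increments]\label{prop:rec}
If $\lambda\cover\mu$, then there are coefficients $c_{\kappa\kappa'}\ge0$ with
\[
\bigl(E(\lambda)-E(\nu)\bigr)\,\Delta(\lambda,\mu)
=\sum_{\lambda\,\supsetneq\,\kappa\,\cover\,\kappa'}
c_{\kappa\kappa'}\,\Delta^+(\kappa,\kappa').
\]
Moreover, if $\lambda\cover\kappa\ne\zero$, then $c_{\kappa\kappa'}>0$ for some
$\kappa'$.
\end{proposition}

Throughout the section, $\lambda=\mu+\ep_k$.

\subsection{Type \texorpdfstring{$A$}{A}}

Put $A_i=[x_i]\prod_{j\ne i}v(x_j-x_i)$, and let $A_i(\kappa)$ be its value at
$x=\ol\kappa$. For $\kappa\in\Pn$, Lemma~\ref{lem:sign} shows that
$A_i(\kappa)>0$ if $\kappa-\ep_i\in\Pn$, and $A_i(\kappa)=0$ otherwise.

\begin{lemma}\label{lem:KS}
For $\kappa\in\Pn$,
\[
\sum_iA_i(\kappa)=E(\kappa),\qquad
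\sum_iA_i(\kappa)\,\Delta(\kappa,\kappa-\ep_i)=E(\nu)\,b(\kappa).
\]
\end{lemma}

\begin{proof}
In the variables $Y_i=[x_i]$ we have
$v(x_j-x_i)=(Y_i-t^{-1}Y_j-[\tau])/(Y_i-Y_j)$. So $\sum_iA_i$ is a symmetric
polynomial in $Y$ of degree at most one. It is $Y_1+O(1)$ as $Y_1\to\infty$, and
it vanishes at $\ol\zero$. This gives the first identity.

For $f\in\Lambda^d$ put $Lf=\sum_iA_i\cdot(f(x)-f(x-\ep_i))$. The product
$[x_i](f(x)-f(x-\ep_i))$ is a polynomial in $y$ of degree at most $d$. Indeed,
for $\AJ$ the difference has degree less than $d$, while for $\AM$ it is
divisible by $y_i$ and $[x_i]=(1-y_i)/y_i$. Each $v(x_j-x_i)$ is a linear
polynomial in $y$ divided by $y_i-y_j$. Since $Lf$ is symmetric,
$Lf\in\Lambda^d$. For $|\kappa|\le|\nu|$, equation \eqref{eq:def} gives
$Lh_\nu(\ol\kappa)=E(\nu)\delta_{\kappa\nu}$. Hence $Lh_\nu=E(\nu)h_\nu$ by
Proposition~\ref{prop:int}.
\end{proof}

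\begin{proof}[Proof of Proposition~\ref{prop:rec} in type $A$]
By Lemma~\ref{lem:KS} at $\lambda$ and at $\mu$,
\[
\bigl(E(\lambda)-E(\nu)\bigr)\Delta(\lambda,\mu)
=\sum_iA_i(\lambda)\bigl(\Delta(\lambda,\mu)-\Delta(\lambda,\lambda-\ep_i)\bigr)
+\sum_iA_i(\mu)\,\Delta(\mu,\mu-\ep_i).
\]
The bracket in the first sum vanishes for $i=k$, and it equals
$\Delta(\lambda-\ep_i,\mu-\ep_i)-\Delta(\mu,\mu-\ep_i)$. Therefore
\begin{equation}\label{eq:recA}
\begin{split}
\bigl(E(\lambda)-E(\nu)\bigr)\Delta(\lambda,\mu)
={}&\sum_{i\ne k}A_i(\lambda)\,\Delta(\lambda-\ep_i,\mu-\ep_i)
+A_k(\mu)\,\Delta(\mu,\mu-\ep_k)\\
&+\sum_{i\ne k}\bigl(A_i(\mu)-A_i(\lambda)\bigr)\,\Delta(\mu,\mu-\ep_i).
\end{split}
\end{equation}
Let $i\ne k$ and $u=\ol\mu_k-\ol\mu_i$. To pass from $A_i(\mu)$ to
$A_i(\lambda)$, one replaces the single factor $v(u)$ by $v(u+1)\ge0$. Both $u$
and $u+1=\ol\lambda_k-\ol\lambda_i$ have the sign of $i-k$, so
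\[
v(u)-v(u+1)=[\tau]\,\frac{[u+1]-[u]}{[u]\,[u+1]}>0 .
\]
Thus $A_i(\mu)-A_i(\lambda)$ is a positive multiple of $A_i(\mu)$, and
$A_i(\lambda)$ is a non-negative multiple of it. So a coefficient in
\eqref{eq:recA} is positive when both arguments of its $\Delta$ are partitions,
and zero otherwise.

Finally, let $\lambda\cover\kappa\ne\zero$. If $\kappa=\lambda-\ep_i$ with
$i\ne k$, it occurs with coefficient $A_i(\lambda)>0$. If $\kappa=\mu$, take any
$i$ with $\mu-\ep_i\in\Pn$.
\end{proof}

\subsection{Type \texorpdfstring{$BC$}{BC}}\label{sec:BC}

For $I\subseteq\{1,\dots,n\}$, let $z=z^I$ be obtained from $x$ by changing the
signs of the $x_i$ with $i\in I$. Define
\[
p(z)=\prod_iw(z_i)\prod_{i<j}v(z_i+z_j),\qquad
r_I=p(z^I)\sum_i\bigl([\ol\lambda_i]-[z^I_i]\bigr),
\]
and let $r_I(\kappa)$ be the value of $r_I$ at $x=\ol\kappa$.

Let $\kappa\in\Pn$ and $x=\ol\kappa$. By Lemma~\ref{lem:sign}, all factors of
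$p(z^I)$ are $\ge0$, and \emph{the vanishing factors correspond exactly to the
inequalities in \eqref{eq:part} that $\kappa-\ep_I$ violates}. Here
$v(z_i+z_{i+1})$ corresponds to the inequality between entries $i$ and $i+1$, and
$w(z_n)$ to the last inequality. In particular $p(\ol\nu)>0$. For
$\kappa\subseteq\lambda$ the sum in $r_I(\kappa)$ is positive, except that it is
zero when $\kappa=\lambda$ and $I=\emptyset$.

\begin{lemma}\label{lem:Rains}
For $\kappa\in\Pn$,
\[
\sum_Ir_I(\kappa)\,b^+(\kappa-\ep_I)
=p(\ol\nu)\bigl(E(\lambda)-E(\nu)\bigr)\,b(\kappa).
\]
\end{lemma}

\begin{proof}
Let $h_\nu^+\in\Lambda^{|\nu|}$ be obtained by applying $f\mapsto f^+$ to the
coefficients of $h_\nu$, and put $g=\sum_Ir_I\,h_\nu^+(z^I+\frac12\one)$. Since
$h_\nu^+$ is even in each variable, the left side of the lemma is $g(\ol\kappa)$.
The function $g$ is $\mathcal W$-invariant and its denominator divides the Weyl
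denominator, so it is a polynomial in $y$.

To bound its degree, we note that \emph{$r_I$ grows more slowly than $y$}. For
$\BJ$, scale $x$ by $R\to\infty$; then $r_I=O(R)$, while $y$ has order $R^2$. For
$\BM$, scale the $q^{x_i}$ by $R$; then $y$ has order $R$, while $r_I=O(1)$,
because $v(u)$, $w(u)$ and $[u]w(u)$ stay bounded as $q^u\to0$ or $\infty$. Hence
$g\in\Lambda^{|\nu|}$.

For $|\kappa|\le|\nu|$, equation \eqref{eq:def} gives
$g(\ol\kappa)=r_\emptyset(\nu)\delta_{\kappa\nu}$. So $g=r_\emptyset(\nu)h_\nu$
by Proposition~\ref{prop:int}, and
$r_\emptyset(\nu)=p(\ol\nu)(E(\lambda)-E(\nu))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rec} in type $BC$]
Let $J$ run over the subsets of $\{1,\dots,n\}$ that do not contain $k$. Fix
$x_j=\ol\lambda_j=\ol\mu_j$ for $j\ne k$, let $x_k=\xi$ vary, and put
\[
F(\xi)=\sum_J\,(r_J+r_{J\cup k})\;b^+(\mu-\ep_J).
\]
Subtracting Lemma~\ref{lem:Rains} at $\mu$ from Lemma~\ref{lem:Rains} at
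$\lambda$, we get
\begin{equation}\label{eq:recBC}
\begin{split}
p(\ol\nu)\bigl(E(\lambda)-E(\nu)\bigr)\Delta(\lambda,\mu)
={}&\sum_Jr_J(\lambda)\,\Delta^+(\lambda-\ep_J,\mu-\ep_J)\\
&+\sum_Jr_{J\cup k}(\mu)\,\Delta^+(\mu-\ep_J,\mu-\ep_J-\ep_k)\\
&+F(\ol\lambda_k)-F(\ol\mu_k).
\end{split}
\end{equation}
If $k>1$, then $\mu_{k-1}>\mu_k$. It follows that $\mu-\ep_J$ satisfies the
inequalities in \eqref{eq:part} that involve entry $k$. So
\begin{equation}\label{eq:auto}
\text{$\mu-\ep_J\in\Pn$ as soon as it satisfies the inequalities not involving entry $k$.}
\end{equation}
In particular, $\mu-\ep_J$ is a partition whenever $\lambda-\ep_J$ or
$\mu-\ep_J-\ep_k$ is. As $r_\emptyset(\lambda)=0$, the two sums in
\eqref{eq:recBC} have the required form.

We expand the last line in partial fractions. The function $F$ is even, so it is
a rational function of $\phi(\xi)$. It is bounded at infinity, by the growth
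estimate above with only $x_k$ scaled. Evenness removes the simple poles at the
zeros of $[2\xi]$. This leaves at most simple poles at $\phi(\xi)=\phi(x_j)$ for
$j\ne k$.

The terms singular at $\xi=x_j$ come in pairs $r_{J\cup j}$, $r_{J\cup k}$ with
$j\notin J$. Their singular factors are $v(\xi-x_j)$ and $v(x_j-\xi)$
respectively, and by \eqref{eq:diff},
\[
v\bigl(\pm(\xi-x_j)\bigr)=\pm\frac{\gamma_j}{\phi(\xi)-\phi(x_j)}+O(1),
\qquad\gamma_j=q^{x_j}[2x_j][\tau]>0 .
\]
At $\xi=x_j$ both terms have $\{z_j,z_k\}=\{x_j,-x_j\}$. So their remaining
factors have the same product
\begin{multline*}
\rho_{J,j}=\Bigl([\ol\lambda_k]-[-x_j]+\sum_l\bigl([x_l]-[z_l]\bigr)\Bigr)\\
\times w(x_j)\,w(-x_j)\prod_lw(z_l)\,v(z_l+x_j)\,v(z_l-x_j)\prod_{l<m}v(z_l+z_m),
\end{multline*}
where $z=z^J$ and $l,m\notin\{j,k\}$. In $F$, the two terms are multiplied by
$b^+(\mu-\ep_J-\ep_j)$ and $b^+(\mu-\ep_J)$ respectively. Hence
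\begin{equation}\label{eq:pf}
F(\xi)=F(\infty)-\sum_{j\ne k}\frac{\gamma_j}{\phi(\xi)-\phi(x_j)}
\sum_{J\not\ni j}\rho_{J,j}\,\Delta^+(\mu-\ep_J,\mu-\ep_J-\ep_j).
\end{equation}
The first factor of $\rho_{J,j}$ is positive. The others are the factors of
$p(z^J)$ and $p(z^{J\cup j})$ at $x=\ol\mu$ that do not involve $x_k$. By
\eqref{eq:auto}, therefore, $\rho_{J,j}>0$ if both $\mu-\ep_J$ and
$\mu-\ep_J-\ep_j$ are partitions, and $\rho_{J,j}=0$ otherwise. Moreover,
\[
\frac1{\phi(\ol\mu_k)-\phi(x_j)}-\frac1{\phi(\ol\lambda_k)-\phi(x_j)}
=\frac{\phi(\ol\lambda_k)-\phi(\ol\mu_k)}
{\bigl(\phi(\ol\mu_k)-\phi(x_j)\bigr)\bigl(\phi(\ol\lambda_k)-\phi(x_j)\bigr)}>0
\]
by \eqref{eq:diff}, since both factors of the denominator have the sign of $j-k$.
So $F(\ol\lambda_k)-F(\ol\mu_k)$ has the required form too, and we divide
\eqref{eq:recBC} by $p(\ol\nu)>0$.

Finally, let $\lambda\cover\kappa\ne\zero$. If $\kappa=\lambda-\ep_i$ with
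$i\ne k$, use the term with coefficient $r_{\{i\}}(\lambda)>0$. If $\kappa=\mu$,
choose $j$ with $\mu-\ep_j\in\Pn$. Then $r_{\{k\}}(\mu)>0$ if $j=k$, and
$\rho_{\emptyset,j}>0$ if $j\ne k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B} via the Recursion}\label{sec:B}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $h_{\zero}=1$, we may assume $\nu\ne\zero$. We claim that for
$\lambda\cover\mu$,
\begin{equation}\label{eq:claim}
\Delta(\lambda,\mu)>0\quad\text{if }\lambda\supseteq\nu,\qquad\qquad
\Delta(\lambda,\mu)=0\quad\text{otherwise.}
\end{equation}
Use induction on $|\lambda|$. For $|\lambda|\le|\nu|$, equation \eqref{eq:def}
gives $\Delta(\lambda,\mu)=\delta_{\lambda\nu}$. Let $|\lambda|>|\nu|$, so that
$E(\lambda)\ne E(\nu)$, and apply Proposition~\ref{prop:rec}. By induction, each
$\Delta^+(\kappa,\kappa')$ there is positive if $\kappa\supseteq\nu$ and zero
otherwise.

If $\lambda\not\supseteq\nu$, then all these terms vanish, and
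$\Delta(\lambda,\mu)=0$. If $\lambda\supseteq\nu$, choose $\kappa$ with
$\lambda\cover\kappa\supseteq\nu$. This $\kappa$ contributes a positive term, all
other terms are $\ge0$, and $E(\lambda)-E(\nu)>0$. So $\Delta(\lambda,\mu)>0$,
which proves \eqref{eq:claim}.

For part (1), add \eqref{eq:claim} along a chain $\lambda\cover\cdots\cover\mu$.
Every step contributes a term $\ge0$, and the first step contributes a positive
term if $\lambda\supseteq\nu$. For part (2), do the same with $\mu=\zero$, and
use $b_{\zero\nu}=0$.
\end{proof}

\section{Application: Proof of Theorem~\ref{thm:A}}\label{sec:A}

We use two published facts about Jack polynomials. The first is the binomial
formula \cite[(3.2) and (3.8)]{OO97}: with $b_{\lambda\nu}$ from the family
$\AJ$,
\begin{equation}\label{eq:OO}
\Omega_\lambda(\one+x;\tau)=\sum_\nu b_{\lambda\nu}\,\Omega_\nu(x;\tau).
\end{equation}
The second gives part (3) its meaning \cite[VI.10]{Mac}: as $\tau$ tends to
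$\tau_0\in[0,\infty]$ through positive values, the $\Omega_\nu(x;\tau)$ converge
to a basis $\Omega_\nu(x;\tau_0)$ of the real symmetric polynomials. At
$\tau_0=0$ and $\tau_0=\infty$ this basis is $m_\nu(x)/m_\nu(\one)$ and
$e_{\nu'}(x)/e_{\nu'}(\one)$ respectively.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:OO}, the coefficient of $\Omega_\nu(x;\tau)$ in the difference in
(2) is $b_{\lambda\nu}-b_{\mu\nu}$. Since the bases converge, the coefficient of
$\Omega_\nu(x;\tau_0)$ in the difference in (3) is its limit as $\tau\to\tau_0$.

If $\lambda\supseteq\mu$, these coefficients lie in $\fp$ by
Theorem~\ref{thm:B}. They are then non-negative for $\tau>0$, and so are their
limits. Thus (2) and (3) hold. If $\lambda\not\supseteq\mu$, the coefficient with
$\nu=\mu$ is $b_{\lambda\mu}-1=-1$, again by Theorem~\ref{thm:B}. Thus (2) and
(3) both fail.
\end{proof}

\end{document}
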